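\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\im}{\mathrm{Im}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\RX}{(-\infty,+\infty]}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Existence and Duality of\\ Optimal $c$-Convex Antiderivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bartz and Reich studied the $c$-convex $c$-antiderivatives of a mapping which agree with a given $c$-antiderivative on a nonempty part of its domain. They proved that this family has a smallest and a largest member, related these to the optimal solutions of a dual problem, and obtained formulae for them. We give a short proof of these results, in full generality and directly from the definitions. The problem and its dual are encoded by one symmetric condition on pairs of functions, with no convexity requirement. If $(p,q)$ is the componentwise supremum of all such pairs, then the four optimal antiderivatives are $q^c$, $p^{cc}$, $p^c$ and $q^{cc}$. The duality relations, and the formulae for the case where values are prescribed on the whole domain, can be read off from this description.
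\end{abstract}

\section{Introduction}

In \emph{abstract convex analysis}, an arbitrary coupling function takes the place of the pairing between a vector space and its dual. A basic question is which functions are consistent with partial information about their values and their subdifferential. Bartz and Reich \cite{BR} showed that, under natural hypotheses, there are two extreme answers, the \emph{optimal antiderivatives}. Their examples include the Lipschitz extensions of McShane and Whitney, the Fitzpatrick function of a monotone mapping and, in the sequel \cite{BR2}, the lowest and highest prices which support a transport plan. The purpose of this note is to simplify the proof of their main theorem.

We use the terminology of \cite{BR}. Throughout, $X$ and $Y$ are nonempty sets and $c:X\times Y\to\RR$ is any function. A function is \emph{proper} if it takes values in $\RX$ and is finite somewhere. The indicator function $\iota_A$ equals $0$ on $A$ and $+\infty$ elsewhere. The graph of a mapping $M:X\rightrightarrows Y$ is $G(M):=\{(x,y)\mid y\in M(x)\}$, and its projections on $X$ and $Y$ are $\dom(M)$ and $\im(M)$. We write $M(S):=\bigcup_{s\in S}M(s)$ and $M^{-1}(y):=\{x\mid y\in M(x)\}$.

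\begin{definition}[$c$-transform and $c$-convexity]
The $c$-transforms of $u:X\to[-\infty,+\infty]$ and $v:Y\to[-\infty,+\infty]$ are
\[
u^c(y):=\sup_{x\in X}\,[c(x,y)-u(x)]\qquad\text{and}\qquad v^c(x):=\sup_{y\in Y}\,[c(x,y)-v(y)].
\]
A function on $X$ is $c$-convex if it is proper and equals $v^c$ for some $v:Y\to\RX$.
\end{definition}

\begin{definition}[$c$-subdifferential and $c$-antiderivative]
For a proper function $h$ on $X$, put
\[
\partial_c h(x):=\{y\in Y\mid h(x)+h^c(y)=c(x,y)\}.
\]
We call $h$ a $c$-antiderivative of $M:X\rightrightarrows Y$ if $G(M)\subset G(\partial_c h)$.
\end{definition}

The same terms apply to functions on $Y$, with the roles of the two sets exchanged.

For the rest of the paper, fix a mapping $M:X\rightrightarrows Y$, a $c$-antiderivative $f$ of $M$ and a nonempty set $S\subset\dom(M)$. The function $f$ need not be $c$-convex. The problem considered in \cite{BR} concerns the functions $h:X\to\RX$ for which
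\begin{equation}\label{P}
G(M)\subset G(\partial_c h)\qquad\text{and}\qquad h|_S=f|_S.
\end{equation}
Its dual concerns the functions $k:Y\to\RX$ for which
\begin{equation}\label{D}
G(M^{-1})\subset G(\partial_c k)\qquad\text{and}\qquad k|_{M(S)}=f^c|_{M(S)}.
\end{equation}
By a \emph{solution} we always mean a proper function with these properties, whether or not it is $c$-convex.

In Section 2 we merge \eqref{P} and \eqref{D} into a single condition on pairs of functions and prove one proposition about such pairs. In Section 3 we deduce from it every assertion of the main theorem \cite[Theorem 3.2]{BR}. The idea is to maximize over all solutions and to let the $c$-transform supply $c$-convexity afterwards. In Section 4 we recover the companion formula \cite[Theorem 4.4]{BR} for the minimal antiderivative. No outside result is used in the proofs.

\section{$c$-Transform Preliminaries and Compatible Pairs}

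We need three standard properties of the $c$-transform, which go back to Moreau \cite{Mor}. They hold equally for functions on $Y$.

\begin{itemize}
\item[(T1)] If $u$ is proper, then $u^c$ is the smallest function $v:Y\to\RX$ such that $c(x,y)\leq u(x)+v(y)$ on $X\times Y$.
\item[(T2)] If $u_1\leq u_2$, then $u_2^c\leq u_1^c$.
\item[(T3)] $u^{cc}\leq u$ and $u^{ccc}=u^c$. In particular, $h^{cc}=h$ when $h$ is $c$-convex.
\end{itemize}

The first two are immediate from the definition. For the third, take the supremum over $y$ in $c(x,y)-u^c(y)\leq u(x)$ to get $u^{cc}\leq u$. Applying this inequality to $u^c$ gives $u^{ccc}\leq u^c$, and transforming it gives $u^{ccc}\geq u^c$.

\begin{definition}[compatible pair]\label{pair}
A pair of functions $u:X\to\RX$ and $v:Y\to\RX$ is compatible if
\begin{itemize}
\item[\rm(a)] $c(x,y)\leq u(x)+v(y)$ on $X\times Y$, with equality on $G(M)$;
\item[\rm(b)] $u|_S=f|_S$ and $v|_{M(S)}=f^c|_{M(S)}$.
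\end{itemize}
\end{definition}

The pair $(f,f^c)$ is compatible. Once (a) holds, \emph{either equality in} (b) \emph{implies the other}. Indeed, for $s\in S$ and $t\in M(s)$ we have
\[
u(s)+v(t)=c(s,t)=f(s)+f^c(t)
\]
with all terms finite, and every point of $S$ or of $M(S)$ occurs in such an $(s,t)$. Together with (T1), this shows that
\begin{equation}\label{dict}
\begin{aligned}
h\text{ solves \eqref{P}}\quad&\Leftrightarrow\quad (h,h^c)\text{ is compatible},\\
k\text{ solves \eqref{D}}\quad&\Leftrightarrow\quad (k^c,k)\text{ is compatible}.
\end{aligned}
\end{equation}
Definition \ref{pair} and \eqref{dict} treat the two components alike, so we may argue by symmetry.

\begin{proposition}[upper envelopes of compatible pairs]\label{key}
Let $\{(u_i,v_i)\}$ be a nonempty family of compatible pairs. Then $\sup_i u_i$ solves \eqref{P} and $\sup_i v_i$ solves \eqref{D}.
\end{proposition}

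\begin{proof}
The function $u:=\sup_i u_i$ equals $f$ on $S$, so it is proper. By (T1) and (T2), $-\infty<u^c\leq u_i^c\leq v_i$ for every $i$. Hence, for $(x,y)\in G(M)$,
\[
c(x,y)\ \leq\ u(x)+u^c(y)\ =\ \sup_i\,[u_i(x)+u^c(y)]\ \leq\ \sup_i\,[u_i(x)+v_i(y)]\ =\ c(x,y).
\]
Thus $u$ solves \eqref{P}. The second assertion is symmetric.
\end{proof}

\section{The Two Families of Antiderivatives and Their Envelopes}

We now introduce the objects of the main theorem.

\begin{definition}
Let $\cA=\cA_{[c,f|_S,M]}$ and $\tA=\cA_{[c,f^c|_{M(S)},M^{-1}]}$ be the sets of $c$-convex solutions of \eqref{P} and \eqref{D}, respectively. Their pointwise lower and upper envelopes are
\[
\alpha:=\inf\cA,\qquad\gamma:=\sup\cA,\qquad\tilde\alpha:=\inf\tA,\qquad\tilde\gamma:=\sup\tA.
\]
\end{definition}

The following is Theorem 3.2 of \cite{BR}. To prove it, we apply Proposition \ref{key} to single pairs and to the family of all pairs.

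\begin{theorem}[Bartz and Reich]\label{main}
Let $f$ be a $c$-antiderivative of $M:X\rightrightarrows Y$ and let $\emptyset\neq S\subset\dom(M)$.
\begin{itemize}
\item[\rm(i)] If $h$ solves \eqref{P}, then $h^c\in\tA$. A $c$-convex function $h$ belongs to $\cA$ if and only if $h^c\in\tA$.
\item[\rm(ii)] The family $\cA$ is nonempty and contains $\alpha$ and $\gamma$. Moreover, $\alpha\leq h$ for every solution $h$ of \eqref{P}, $c$-convex or not.
\item[\rm(iii)] $\alpha^c=\tilde\gamma$ and $\gamma^c=\tilde\alpha$.
\item[\rm(iv)] If $S=\dom(M)$, then $\gamma=(f+\iota_{\dom(M)})^{cc}$ and
\[
\alpha(x)=(f^c+\iota_{\im(M)})^c(x)=\sup_{(s,t)\in G(M)}[f(s)+c(x,t)-c(s,t)],\qquad x\in X,
\]
and a $c$-convex function $h$ belongs to $\cA$ if and only if $\alpha\leq h\leq\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
If $h$ solves \eqref{P}, then $h^c$ solves \eqref{D}, by Proposition \ref{key} for the single pair $(h,h^c)$. Being a proper $c$-transform, $h^c$ is $c$-convex. With the symmetric statement, this gives
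\begin{equation}\label{swap}
h\text{ solves \eqref{P}}\ \Rightarrow\ h^c\in\tA,\qquad\qquad k\text{ solves \eqref{D}}\ \Rightarrow\ k^c\in\cA.
\end{equation}
Since $h^{cc}=h$ for $c$-convex $h$, (i) follows.

Now take suprema over all compatible pairs $(u,v)$, one of which is $(f,f^c)$:
\[
p:=\sup u,\qquad q:=\sup v.
\]
By Proposition \ref{key}, $p$ solves \eqref{P} and $q$ solves \eqref{D}, so $q^c$ and $p^{cc}$ belong to $\cA$ by \eqref{swap}. If $h$ is any solution of \eqref{P}, then $h\leq p$ and $h^c\leq q$ by \eqref{dict}. Therefore, by (T2),
\[
q^c\leq h^{cc}\leq p^{cc}.
\]
Here $h^{cc}\leq h$, with equality when $h\in\cA$. This proves (ii) and the first two of the identities
\begin{equation}\label{four}
\alpha=q^c,\qquad\gamma=p^{cc},\qquad\tilde\alpha=p^c,\qquad\tilde\gamma=q^{cc}.
\end{equation}
The other two are symmetric. As $p^{ccc}=p^c$, (iii) follows.

Finally, let $S=\dom(M)$, so that $M(S)=\im(M)$. The pair
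\[
(f+\iota_{\dom(M)},\ f^c+\iota_{\im(M)})
\]
is compatible, and by (b) it majorizes every compatible pair. So it equals $(p,q)$. The formulae in (iv) are now \eqref{four}, with $f^c(t)=c(s,t)-f(s)$ substituted for $(s,t)\in G(M)$. If $\alpha\leq h\leq\gamma$, then $q^c\leq h\leq p$, so
\[
c(x,y)\leq h(x)+q(y)\leq p(x)+q(y)\qquad\text{on }X\times Y.
\]
The two ends agree on $G(M)$, and $q=f^c$ on $M(S)$. Hence $(h,q)$ is compatible and $h$ solves \eqref{P} by Proposition \ref{key}. Thus $h\in\cA$ if $h$ is $c$-convex. The converse holds by the definition of $\alpha$ and $\gamma$.
\end{proof}

In general, $p$ and $q$ are not $c$-convex, and when $S\neq\dom(M)$ they need not be compatible with each other.

\begin{example}
Take $X=Y=\RR$, $c(x,y)=xy$, $f(x)=x^2/2$, $G(M)=\{(0,0),(1,1)\}$ and $S=\{0\}$. Every compatible pair has $u(0)=v(0)=0$ and $(u(1),v(1))=(\lambda,1-\lambda)$ for some $\lambda\in[0,1]$. Each such choice, extended by $+\infty$, is compatible. Hence $p(x)=q(x)=x+\iota_{\{0,1\}}(x)$, and $p(1)+q(1)>c(1,1)$. From \eqref{four} we obtain
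\[
\alpha(x)=\max\{0,x-1\}\qquad\text{and}\qquad\gamma(x)=x+\iota_{[0,1]}(x).
\]
\end{example}

\begin{remark}
The only earlier proof of the full theorem known to us is the one in \cite{BR}; the sequel \cite{BR2} quotes the result. That proof rests on six preliminary statements, Propositions 2.1--2.4 and Corollaries 2.5 and 2.6. Here (T3) and Proposition \ref{key} suffice, and three parts of the argument disappear.

First, \cite{BR} maximizes within $\cA$, and so must show that upper envelopes preserve $c$-convexity. The functions in \eqref{four} are $c$-transforms by construction. Second, \cite{BR} returns from the dual problem through a third family, with data $f^{cc}$ on the possibly larger set $M^{-1}(M(S))$. With compatible pairs, no third problem arises. Third, \cite{BR} gives separate extremality arguments for (iii) and for each of the two envelopes in (iv). Here these are all instances of \eqref{four}, which holds for every $S$.
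\end{remark}

Several ingredients of our argument have a history. In \cite{BR}, the minimal solution is already obtained by transforming a maximal dual solution. It is also observed there that $f+\iota_{\dom(M)}$ and $f^c+\iota_{\im(M)}$ are the greatest solutions when $S=\dom(M)$; the functions $p$ and $q$ extend this observation to all $S$. Condition (a) is the complementary slackness condition of Kantorovich duality, where replacing one member of a pair by the transform of the other is a standard step \cite{Vil,BR2}. Proposition \ref{key} is a version of the lattice argument of Shapley and Shubik \cite{SS} for the core of a finite assignment game. N\"oldeke and Samuelson \cite{NS} use order properties such as (T2) and (T3) systematically in matching and implementation problems, and Kos and Messner \cite{KM} describe extremal incentive compatible transfers normalized at one point. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW}, in studying the existence of potentials, also solve the subgradient inequalities first and secure $c$-convexity afterwards. What this note adds is the reduction of the whole of Theorem \ref{main} to Proposition \ref{key} and the identities \eqref{four}.

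\section{Rockafellar's Function and the Minimal Antiderivative}

The proof of the main theorem is complete. We close by deriving the explicit formula for $\alpha$ in \cite[Theorem 4.4]{BR}. As in \cite{BR}, the computation is Rockafellar's \cite{Roc}. Since Theorem \ref{main}(ii) identifies $\alpha$ as the least of all solutions, there is no $c$-convexity to verify.

\begin{definition}[Rockafellar's function]
For $s\in\dom(M)$ and $x\in X$, a chain from $s$ to $x$ consists of pairs $(x_1,y_1),\dots,(x_n,y_n)\in G(M)$, where $n\geq1$ and $x_1=s$, together with the endpoint $x_{n+1}=x$. Taking the supremum over all such chains, put
\[
R_{[c,M,s]}(x):=\sup\ \sum_{i=1}^n[c(x_{i+1},y_i)-c(x_i,y_i)].
\]
\end{definition}

\begin{theorem}[Bartz and Reich]
Under the hypotheses of Theorem \ref{main},
\[
\alpha(x)=\sup_{s\in S}\,[f(s)+R_{[c,M,s]}(x)],\qquad x\in X.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $r(x)$. Chains of length one exist, so $r>-\infty$. By the definition of $h^c$, a proper function $h$ is a $c$-antiderivative of $M$ exactly when
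\begin{equation}\label{step}
h(x)+c(x',y)-c(x,y)\leq h(x')\qquad\text{for all }(x,y)\in G(M),\ x'\in X.
\end{equation}
Apply \eqref{step} with $h=\alpha$ successively along a chain from $s\in S$. Since $\alpha(s)=f(s)$, we get $r\leq\alpha$. A chain of length one from $s$ to itself gives $r(s)\geq f(s)$. Hence $r|_S=f|_S$, and $r$ is proper. If $(x,y)\in G(M)$, then appending this pair turns any chain ending at $x$ into one ending at $x'$, and adds $c(x',y)-c(x,y)$ to its sum. So $r$ satisfies \eqref{step} and therefore solves \eqref{P}. By Theorem \ref{main}(ii), $\alpha\leq r$.
\end{proof}

\end{document}
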